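# Optimal bounds on the equilibrium current in a ring coupled to its own electromagnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the equilibrium current of interacting electrons in a ring of arbitrary shape, treating their coupling to the quantized electromagnetic field to all orders. The current cannot exceed $c\Phi_0/2\mathcal L[n]$, where $\mathcal L[n]$ is the London inductance formed with the total electron density. Geller's inductive correction to Vignale's bound follows at first order. We also obtain a bound that depends only on the shape of the ring and on the temperature. It vanishes for macroscopic thick rings and punctured discs, where Vignale's bound does not, and it is exponentially small in the size at nonzero temperature. Using a solvable model, we prove that this bound is the exact supremum of the current for every shape and temperature, and that the first bound is optimal for ground states with any axially symmetric density profile.

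## I. INTRODUCTION

Bloch's theorem forbids a net electric current in equilibrium [1]. The proof compares a current-carrying state with one in which every electron has been slowed down slightly. In a ring the smallest available change is one unit of angular momentum per electron, and so small currents escape the argument. These are the persistent currents predicted by Büttiker, Imry, and Landauer [2] and later observed in metal rings [3].

Vignale [4] turned the argument into a bound. For $N$ electrons in any static external fields,
$$|I|\le I_0\equiv\frac{Ne\hbar}{4\pi m}\Big\langle\frac1{r^2}\Big\rangle ,\tag{1}$$
where $r$ is the distance from an axis through the hole. Geller [5] included spin-orbit and current-current interactions to order $v^2/c^2$. For a thin ring of self-inductance $\mathcal L$, he found that $I_0$ is replaced by
$$(1-\Lambda)I_0,\qquad \Lambda=2I_0\mathcal L/c\Phi_0,\tag{2}$$
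provided that $\Lambda\ll1$. Here $\Phi_0=2\pi\hbar c/e$. An inductive reduction had also been found by Loss and Martin [6], in an exact solution of a one-dimensional Luttinger liquid coupled to photons. Bloch's theorem has since been extended to superconductors, relativistic fields, and general lattice models [7–10]. The bounds obtained there grow with the cross section of the sample, as (1) does. Stronger conclusions are known under additional hypotheses, such as a spectral gap [11].

Our first motivation is a question left open in Ref. [5]. If a flat annulus is enlarged at fixed shape and density, $I_0$ stays constant. For a three-dimensional ring it diverges. Is there a better bound that always vanishes in the macroscopic limit? Equation (2) cannot decide this, because $\Lambda$ grows without limit in both cases. We shall show that there is such a bound once the field of the electrons is treated nonperturbatively.

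Our second motivation is to find the best possible bound. A superconducting ring in the London approximation has energies $(\Phi-\nu\Phi_s)^2/2\mathcal L$, where $\nu$ is an integer and $\Phi_s$ is its flux quantum. Its equilibrium current is therefore at most $c\Phi_s/2\mathcal L$ [12]. We shall show that the same expression, with $\Phi_s=\Phi_0$, limits every electron system and cannot be lowered.

In this paper we first derive the bound at given density. We then eliminate the density, include the temperature, and construct systems that approach the bounds. The main result is
$$\sup|I|=\frac{c\Phi_0}{2\mathcal L_\Omega}\,f\!\left(\frac{\Phi_0^2}{2\mathcal L_\Omega k_BT}\right).\tag{3}$$
The supremum is over all electron numbers, interactions, and static fields in a given region $\Omega$. The constant $\mathcal L_\Omega$ is the inductance of a perfect conductor filling $\Omega$, and $f\le1$ is the function defined in (22).

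Our trial states change the phase of the electrons and displace the field at the same time. Related transformations occur in 't Hooft's flux operators [13] and in no-go theorems for photon condensation [14]. The optimization of the phase at given density follows Leggett [15]. The temperature dependence rests on Stahl's theorem [16].

## II. NONPERTURBATIVE UPPER BOUND

The electrons are confined to an open region $\Omega$ with the topology of a solid torus, which encircles the $z$ axis once. No symmetry is assumed. We use Gaussian units and cylindrical coordinates $(r,\theta,z)$.

To define thermal states, we quantize the field in a perfectly conducting spherical cavity of arbitrarily large radius $D$, centered at the origin. Let $\mathbf u_\lambda$ be its real transverse modes, with $\int\mathbf u_\lambda\cdot\mathbf u_{\lambda'}=4\pi c^2\delta_{\lambda\lambda'}$. Then
$$\mathbf A=\sum_\lambda q_\lambda\mathbf u_\lambda,\qquad H_f=\tfrac12\sum_\lambda\big(p_\lambda^2+\omega_\lambda^2q_\lambda^2-\hbar\omega_\lambda\big).$$
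A classical field $\mathbf a=\sum\alpha_\lambda\mathbf u_\lambda$ has magnetic energy
$$M[\mathbf a]=\frac1{8\pi}\int d^3r\,|\nabla\times\mathbf a|^2=\tfrac12\sum_\lambda\omega_\lambda^2\alpha_\lambda^2 .$$
The fields of finite energy form a Hilbert space $\mathcal A$ with squared norm $M$.

As usual in nonrelativistic quantum electrodynamics [17], the electrons couple to a smeared field $\bar{\mathbf A}=\rho*\mathbf A$. The form factor $\rho\ge0$ is smooth and radial, has unit integral, and vanishes beyond a radius $\epsilon$, which may be arbitrarily small. We assume that the closed $\epsilon$-neighborhood $\Omega_\epsilon$ of $\Omega$ avoids the axis and the wall. Integration by parts with the Helmholtz equation shows that $\bar{\mathbf u}_\lambda$ and all its derivatives decrease faster than any power of $\omega_\lambda$, uniformly on $\Omega$. In particular,
$$|\bar{\mathbf a}|+|\nabla\bar{\mathbf a}|\le C\,M[\mathbf a]^{1/2}\quad\text{on }\Omega. \tag{4}$$
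Here and below, $C$ denotes a constant that may change from line to line.

The Hamiltonian is
$$H=\sum_{n=1}^N\Big[\frac{\Pi_n^2}{2m}+\tfrac12\{\mathbf v^{\rm so}_n,\boldsymbol\Pi_n\}+\frac{ge}{2mc}\,\mathbf S_n\cdot\nabla\times\bar{\mathbf A}(\mathbf r_n)\Big]+W+H_f,\tag{5}$$
where
$$\boldsymbol\Pi_n=\mathbf p_n+\frac ec\big[\mathbf A_{\rm ext}(\mathbf r_n)+\bar{\mathbf A}(\mathbf r_n)\big],\qquad \mathbf v^{\rm so}_n=\frac{\mathbf S_n\times\nabla V(\mathbf r_n)}{2m^2c^2}.$$
The static fields $\mathbf A_{\rm ext}$ and $\nabla V$ are bounded on $\Omega$ and otherwise arbitrary. The potential $W$ is any Hermitian, permutation-symmetric function of the positions and spins that is infinitesimally form bounded by the kinetic energy. It contains the Coulomb interaction, the impurity potential, and the external Zeeman energy. We also allow hard walls and hard cores, that is, Dirichlet conditions on any symmetric open subset of $\Omega^N$. The current-current interaction of Ref. [5] is the order $1/c^2$ part of the photon exchange contained in (5).

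The smeared fields are bounded relative to $(H_f+1)^{1/2}$. Hence (5) is a closed, semibounded quadratic form, whose form norm is equivalent to that of the uncoupled system. It follows that $e^{-\beta H}$ has a finite trace. Operator relations below are understood as relations between forms.

Let $\langle\ \rangle$ refer to a Gibbs state or, at $T=0$, to any ground state. Let $n(\mathbf r)$ be the number density, and let $\mathbf j(\mathbf r)$ be the electric current density formed with the velocity $\mathbf v_n=\boldsymbol\Pi_n/m+\mathbf v_n^{\rm so}$. As in Refs. [4,5], the net current is
$$I=\frac1{2\pi}\int d^3r\;\mathbf j\cdot\nabla\theta=-\frac c{\Phi_0}\langle J\rangle,\qquad J\equiv\frac\hbar2\sum_n\{\mathbf v_n,\nabla\theta(\mathbf r_n)\}.\tag{6}$$

Choose an integer $\nu$, a smooth real function $\chi$ on $\Omega$ with bounded gradient, and a field $\mathbf a\in\mathcal A$. The unitary operator
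$$U=\exp\Big(i\sum_n[\nu\theta_n+\chi(\mathbf r_n)]\Big)\exp\Big(-\frac i\hbar\sum_\lambda\alpha_\lambda p_\lambda\Big)\tag{7}$$
preserves antisymmetry and the form domain. It shifts $\mathbf A$ by $\mathbf a$, and it shifts $\boldsymbol\Pi_n$ by $\mathbf b(\mathbf r_n)$, where
$$\mathbf b=\hbar\nabla(\nu\theta+\chi)+\frac ec\,\bar{\mathbf a}.$$
Because (5) is quadratic in these variables, we have exactly
$$U^\dagger HU=H+\nu J+Y[\chi,\mathbf a]+\sum_n\frac{|\mathbf b(\mathbf r_n)|^2}{2m}+M[\mathbf a].\tag{8}$$
The operator
$$Y[\chi,\mathbf a]=\sum_n\Big[\tfrac12\big\{\mathbf v_n,\hbar\nabla\chi+\tfrac ec\bar{\mathbf a}\big\}+\frac{ge}{2mc}\mathbf S_n\cdot\nabla\times\bar{\mathbf a}\Big]+\sum_\lambda\omega_\lambda^2\alpha_\lambda q_\lambda$$
is linear in $(\chi,\mathbf a)$.

A unitary transformation does not change the entropy, so it cannot lower the mean energy of an equilibrium state. We use this fact twice.

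First take $\nu=0$ and replace $(\chi,\mathbf a)$ by $(t\chi,t\mathbf a)$. The change in energy is $t\langle Y\rangle+O(t^2)$, and it must be nonnegative for both signs of $t$. Therefore $\langle Y[\chi,\mathbf a]\rangle=0$ for all $\chi$ and $\mathbf a$. This identity expresses the continuity equation and Ampère's law for the mean fields.

Next take $(\nu,\chi,\mathbf a)=\pm(1,\chi,\mathbf a)$. The last two terms of (8) are the same for both signs, so their mean value is at least $|\langle J\rangle|$. The best choice of $\chi$ and $\mathbf a$ defines an inductance:
$$\frac{\Phi_0^2}{2\mathcal L[n]}\equiv\inf_{\chi,\mathbf a}\Big\{\int d^3r\,\frac n{2m}\Big|\hbar\nabla(\theta+\chi)+\frac ec\bar{\mathbf a}\Big|^2+M[\mathbf a]\Big\}.\tag{9}$$
We conclude that every ground state and every Gibbs state of (5) satisfies
$$\boxed{\;|I|\le\frac{c\Phi_0}{2\mathcal L[n]}\;}\tag{10}$$
The right side of (9) is the London energy of one fluxoid, with the total density in place of the superfluid density. Interactions, disorder, and spin couplings enter only through $n$.

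The earlier bounds correspond to particular trial fields. Taking $\chi=0$ and $\mathbf a=0$ gives (1). We write it as $I_0=c\Phi_0/2\mathcal L_{\rm kin}$, which defines the kinetic inductance.

To recover (2), keep $\chi=0$ and let $\mathbf a$ be the potential generated by the smeared current $\bar{\mathbf j}_0$, where $\mathbf j_0=-(e\hbar/m)n\nabla\theta$. This distribution has net current $-2I_0$, so $M=2\mathcal LI_0^2/c^2$, with $\mathcal L$ its self-inductance. The cross term in (9) equals $-2M$, and the term in $n|\bar{\mathbf a}|^2$ is of order $1/c^4$. To order $1/c^2$ the bound is thus $I_0-cM/\Phi_0$, which is (2).

## III. UPPER BOUND FOR A THICK RING

In a thick ring it is best to leave the electron velocities unchanged and to pay only in field energy. For a closed curve $\Gamma$ in $\Omega$, let
$$\phi_\Gamma[\mathbf a]=\frac1{\Phi_0}\oint_\Gamma\bar{\mathbf a}\cdot d\mathbf r .$$
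We call $\Gamma$ a *loop* if it winds once around the axis. With $\nu=1$, there is a $\chi$ for which $\mathbf b=0$ throughout $\Omega$ if and only if $\phi_\Gamma[\mathbf a]=-1$ for every loop. We therefore define
$$\mathcal E_\Omega\equiv\frac{\Phi_0^2}{2\mathcal L_\Omega}\equiv\min\big\{M[\mathbf a]:\ \phi_\Gamma[\mathbf a]=-1\text{ for every loop }\Gamma\subset\Omega\big\}.\tag{11}$$
By (4) the constraints define a closed affine subspace of $\mathcal A$, and the trial field below shows that it is not empty. The minimum is therefore attained at a field $\mathbf a_*$, with an associated phase $\chi_*$. Without smearing, (11) is the usual definition of the inductance of a perfect conductor.

Now insert $(t\chi_*,t\mathbf a_*)$ in (9). Then $\mathbf b=(1-t)\hbar\nabla\theta$, so that
$$\frac1{\mathcal L[n]}\le\frac{(1-t)^2}{\mathcal L_{\rm kin}}+\frac{t^2}{\mathcal L_\Omega}.$$
Minimizing over $t$ gives $\mathcal L[n]\ge\mathcal L_{\rm kin}+\mathcal L_\Omega$. Hence
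$$\boxed{\;|I|\le\frac{I_0}{1+\Lambda_\Omega}<\frac{c\Phi_0}{2\mathcal L_\Omega},\qquad\Lambda_\Omega\equiv\frac{2I_0\mathcal L_\Omega}{c\Phi_0}\;}\tag{12}$$
with no restriction on $\Lambda_\Omega$ or on the cross section.

It remains to estimate $\mathcal L_\Omega$. A field of the form $\mathbf a=\pm\Phi_0\,u(r,z)\nabla\theta/2\pi$, with $u$ vanishing on the axis and on the wall, is transverse and has energy
$$M=\frac{\Phi_0^2}{16\pi^2}\int\frac{|\nabla u|^2}{r}\,dr\,dz.\tag{13}$$
With the lower sign it is admissible in (11) if $u=1$ on $\Omega_\epsilon$, because smearing only averages the circulation over translates of the loop.

Suppose that $\Omega_\epsilon$ lies in the region $r\ge R$, $|z|\le d/2$. We take
$$u=\min\Big(1,\frac{r^2}{R(z)^2}\Big),\qquad R(z)=R+\sqrt2\,\max(|z|-d/2,\,0).$$
The integral over $r$ in (13) is $2/R^2$ for $|z|<d/2$, and $4/R(z)^2$ otherwise. The full integral is $2d/R^2+4\sqrt2/R$. If the cavity is much larger than the sample, cutting $u$ off smoothly between the radii $D/2$ and $D$ adds only $O(1/D)$. Therefore
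$$|I|\le\frac{c\Phi_0}{2\mathcal L_\Omega}\le c\Phi_0\Big[\frac{d+2\sqrt2\,R}{8\pi^2R^2}+O(D^{-1})\Big].\tag{14}$$

This bound does not involve the electron number, the mass, or the outer radius, and it is uniform as $\epsilon\to0$. It falls off as the inverse of the linear size for every fixed shape. Bloch's theorem therefore holds for the net current itself, even in thick rings and punctured discs. This answers the question of Ref. [5].

## IV. UPPER BOUND AT FINITE TEMPERATURE

The bounds above hold at all temperatures, but they do not show the thermal suppression of the current. To obtain it, we add an Aharonov-Bohm potential $\phi\,\Phi_0\nabla\theta/2\pi$ to $\mathbf A_{\rm ext}$:
$$H(\phi)=H+\phi J+\phi^2\sum_n\frac{\hbar^2}{2mr_n^2}.$$
The partition function $Z(\phi)$ and the free energy $F(\phi)$ have period 1. At $T=0$, $F$ denotes the ground-state energy. The variational principle gives
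$$F(\phi+t)\le F(\phi)-t\,\Phi_0I(\phi)/c+Ct^2$$
for both signs of $t$. Since $I$ is bounded, $F$ is Lipschitz continuous, and wherever it is differentiable,
$$I(\phi)=-\frac c{\Phi_0}F'(\phi).\tag{15}$$

We apply (7) to $H(\phi)$ with $(\nu,\chi,\mathbf a)=(0,\phi\chi_*,\phi\mathbf a_*)$. This removes $\phi$ from every $\boldsymbol\Pi_n$. It leaves the Zeeman term unchanged, because $\nabla\times\bar{\mathbf a}_*=0$ in $\Omega$. Thus
$$U^\dagger H(\phi)U=H+\phi X+\phi^2\mathcal E_\Omega,\qquad X=\sum_\lambda\omega_\lambda^2\alpha_{*\lambda}q_\lambda ,\tag{16}$$
and the quadratic term is now a number. A displaced $H_f$ is nonnegative, so $\pm X\le\tau H_f+\mathcal E_\Omega/\tau$ for every $\tau>0$. Hence $H+\phi X$ has the same form domain as $H$. With $x\equiv\beta\mathcal E_\Omega$, we have
$$Z(\phi)=e^{-x\phi^2}G(\phi),\qquad G(\phi)={\rm Tr}\,e^{-\beta(H+\phi X)}.\tag{17}$$

Stahl's theorem [16], formerly the Bessis-Moussa-Villani conjecture, states that for finite Hermitian matrices $A$ and $B$ there is a positive measure $\mu$ of compact support such that
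$${\rm Tr}\,e^{A-tB}=\int e^{-ty}\,d\mu(y)\qquad\text{for all real }t.\tag{18}$$
It is usually stated for $B\ge0$. The general case follows by adding a multiple of the identity to $B$.

To apply it, compress $H+\phi X$ to the span of the first $k$ eigenvectors of $H$. The union of these spans is a form core, so by the min-max principle the compressed traces increase to $G(\phi)$ as $k\to\infty$. Each has a representation (18), with a measure $\mu_k$. For every $\phi$ the transforms of the $\mu_k$ are bounded by $G(\phi)$. The measures are therefore tight, and every exponential is uniformly integrable. A weakly convergent subsequence shows that $G$ is itself the Laplace transform of a positive measure. Completing the square in (17) gives
$$Z(\phi)=\int_{-\infty}^\infty e^{-x(\phi-s)^2}\,d\sigma(s),\qquad\sigma\ge0.\tag{19}$$

A Laplace transform determines its measure, so the periodicity of $Z$ implies that of $\sigma$. Consequently,
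$$Z(\phi)=\int_{[0,1)}\vartheta_x(\phi-s)\,d\sigma(s),\qquad\vartheta_x(\phi)\equiv\sum_{\nu\in\mathbb Z}e^{-x(\nu+\phi)^2}.\tag{20}$$
Because $\sigma$ is positive, $|Z'/Z|\le\max|\vartheta_x'/\vartheta_x|$. With (15) we obtain, for every Hamiltonian (5),
$$\boxed{\;|I|\le\frac{c\Phi_0}{2\mathcal L_\Omega}\,f(\beta\mathcal E_\Omega)\;}\tag{21}$$
where
$$f(x)\equiv\frac1x\max_\phi\Big|\frac{\vartheta_x'(\phi)}{\vartheta_x(\phi)}\Big|,\qquad f(\infty)\equiv1.\tag{22}$$
The derivation applies to any admissible field in (11). We may therefore replace $\mathcal L_\Omega$ in (21) by the lower estimate contained in (14).

The function $\ln\vartheta_x+x\phi^2$ is convex and $\vartheta_x$ has period 1, which implies $f\le1$. As $x\to\infty$, $-x^{-1}\ln\vartheta_x$ tends to ${\rm dist}(\phi,\mathbb Z)^2$, so $f\to1$. For $x\to0$, Poisson summation gives $f\sim(4\pi/x)e^{-\pi^2/x}$. In this limit the right side of (21) is asymptotic to
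$$\frac{2ek_BT}{\hbar}\exp\Big(-\frac{2\pi^2\mathcal L_\Omega k_BT}{\Phi_0^2}\Big).\tag{23}$$
At fixed $T>0$ the net current is thus exponentially small in the linear size of the ring. No gap or decay of correlations has been assumed.

## V. REALIZATION OF THE BOUNDS IN A SOLVABLE MODEL

We now show that (10) and (21) cannot be improved. We solve a model of rigid electron chains coupled to the quantized field, prove that it is a limit of Hamiltonians (5), and then choose the chains. By (15), it is enough to control free energies, since a difference quotient of $F$ cannot exceed $(\Phi_0/c)\sup_\phi|I(\phi)|$ in magnitude.

### A. Rigid chains

Let $\Gamma_1,\dots,\Gamma_K$ be disjoint, smooth, simple loops in $\Omega$, with lengths $\ell_k$, and write $\phi_k=\phi_{\Gamma_k}$. A chain of $N_k$ equally spaced electrons slides along $\Gamma_k$. The model is
$$H_{\rm mod}=H_f+\sum_{k=1}^K\kappa_k\big(\nu_k+\phi+\phi_k[\mathbf A]\big)^2,\qquad\kappa_k=\frac{2\pi^2\hbar^2N_k}{m\ell_k^2},\tag{24}$$
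where the $\nu_k$ are conserved integers. Define the positive definite quadratic form
$$Q(t_1,\dots,t_K)=\min_{\mathbf a\in\mathcal A}\Big\{M[\mathbf a]+\sum_k\kappa_k\big(t_k+\phi_k[\mathbf a]\big)^2\Big\}.\tag{25}$$
Displacing $\mathbf A$ by the minimizer for $t_k=\nu_k+\phi$ removes all terms of (24) that are linear in the field. What remains is $Q$ plus an oscillator Hamiltonian that depends on neither the $\nu_k$ nor $\phi$. Hence
$$Z_{\rm mod}(\phi)=Z_{\rm osc}\sum_{\nu\in\mathbb Z^K}e^{-\beta Q(\nu_1+\phi,\dots,\nu_K+\phi)}.\tag{26}$$

For a single circle, $Q(t)=\Phi_0^2t^2/2(\mathcal L_{\rm kin}+\mathcal L)$, where $\mathcal L$ is the inductance of the smeared loop. As $\phi\to\frac12$, the magnitude of the ground-state current tends to $I_0/(1+\Lambda)$. This is the thin-ring form of (12). It exceeds $(1-\Lambda)I_0$, so (2) cannot be used beyond first order.

### B. Construction from electrons

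Fix the loops and the temperature. Let the $N_k$ be odd and tend to infinity, with the ratios $N_k/N$ bounded below. Let $m$ be either fixed or proportional to $N$. We shall construct Hamiltonians (5), with $g=0$ and $\mathbf v^{\rm so}=0$, such that
$$F(\phi)-F_{\rm mod}(\phi)-E_{\rm int}\to0\tag{27}$$
uniformly in $\phi$, where $E_{\rm int}$ is independent of $\phi$. Constants $C$ in this subsection do not depend on $N$. A sufficiently large Zeeman term in $W$, chosen last, makes all but the fully polarized spin sector negligible. We therefore omit the spin.

*Confinement.* Surround $\Gamma_k$ by a hard-walled tube of radius $\eta$. As coordinates we use the arclength $s$ and the transverse displacement $\mathbf y$, referred to a parallel-transported frame [18]. The metric is $h^2ds^2+d\mathbf y^2$, with $h=1+O(\eta)$.

Place exactly $N_k$ electrons in this tube, with hard cores that keep their arclength separations above $(1-\zeta)\ell_k/N_k$. Every allowed configuration then differs from an equally spaced one by at most $\zeta\ell_k$ in each $s_n$. We take $\zeta,\eta\le N^{-3}$.

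Let $w_0(\mathbf y)$ be the Dirichlet ground state of the transverse disc, and put $w=h^{-1/2}w_0$. We choose the one-body potential $\hbar^2\nabla^2w/2mw$. It is bounded, because the terms containing $\nabla w_0$ cancel in $\nabla^2w$. Writing $\Psi=\tilde\Psi\prod_nw(\mathbf r_n)$ eliminates this potential and leaves the kinetic form of $\tilde\Psi$ with the weight $\prod_nw_0^2\,ds_n\,d^2y_n$.

*Gauge transformation.* In tube $k$ each mode can be written as
$$\bar{\mathbf u}_\lambda=\frac{\Phi_0\,\phi_k[\mathbf u_\lambda]}{\ell_k}\nabla s+\nabla\xi_\lambda+O(\eta).\tag{28}$$
To obtain this, let $\xi_\lambda(s,0)$ be the periodic, zero-mean primitive of the tangential component of $\bar{\mathbf u}_\lambda$ minus its average. Then set $\xi_\lambda(s,\mathbf y)=\xi_\lambda(s,0)+\mathbf y\cdot\bar{\mathbf u}_\lambda(s,0)$. The constant in the remainder, and all derivatives of $\xi_\lambda$, decrease rapidly with $\omega_\lambda$. The Aharonov-Bohm potential equals $\phi\Phi_0\nabla s/\ell_k$ up to a gradient, which we gauge away.

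We remove the terms $\nabla\xi_\lambda$ by a transformation of Power-Zienau type [19],
$$\exp\Big(-\frac{ie}{\hbar c}\sum_\lambda q_\lambda\Xi_\lambda\Big),\qquad\Xi_\lambda=\sum_n\xi_\lambda(\mathbf r_n).$$
It replaces $p_\lambda$ by $p_\lambda-e\Xi_\lambda/c$ in $H_f$.

A sum of $\xi_\lambda(s,0)$ over $N_k$ equally spaced points contains only the Fourier coefficients whose indices are nonzero multiples of $N_k$. By smoothness it is $O(N^{-2})$. The displacements of the electrons from these points add $O(N\zeta+N\eta)$. Thus $\sum_\lambda\Xi_\lambda^2\le CN^{-4}$ on all allowed configurations. We use
$$\pm\frac ec\sum_\lambda\Xi_\lambda p_\lambda\le\tau H_f+\frac{e^2}{2c^2\tau}\sum_\lambda\Xi_\lambda^2$$
with $\tau=N^{-2}$, and find that $H_f$ changes by at most $CN^{-2}(H_f+1)$.

Next we drop the remainder in (28) and replace $h$ by 1. This gives
$$H_1=H_f+\sum_k\sum_{n\in\text{tube }k}\Big[\frac1{2m}\Big(p_{s_n}+\frac{2\pi\hbar}{\ell_k}\big(\phi+\phi_k[\mathbf A]\big)\Big)^2+H^\perp_n\Big],$$
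where $H^\perp\ge0$ is the kinetic energy in the disc, measured from its lowest level. The error is estimated with
$$\big|\,\|\psi+\psi'\|^2-\|\psi\|^2\big|\le\eta\|\psi\|^2+2\eta^{-1}\|\psi'\|^2 ,$$
where $\psi'$ is the remainder field acting on the state. Each remainder is bounded by $C\eta$ relative to $(H_f+1)^{1/2}$. The transformed Hamiltonian $\tilde H$ therefore satisfies
$$\pm(\tilde H-H_1)\le CN^{-2}(H_f+1)+CN\eta\,(H_1+1).\tag{29}$$

*Separation of the center of mass.* In each tube, order the electrons so that $s_1<\dots<s_{N_k}<s_1+\ell_k$. In $H_1$ the field couples only to their mean coordinate. The internal variables are the relative positions, which lie in a simplex of size proportional to $\zeta$, and the $\mathbf y_n$. They are governed by a Dirichlet Laplacian that does not involve the field.

Cyclic relabeling of the electrons advances the mean coordinate by $\ell_k/N_k$ and acts on the internal variables by an isometry. It carries no fermion sign, because $N_k$ is odd. We diagonalize this isometry together with the internal Laplacian. Each internal level then contributes a copy of (24), in which $\nu_k$ is offset by a constant fixed by the eigenvalue of the isometry. The internal ground state is positive and nondegenerate, so its offsets vanish.

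Let $E_{\rm int}$ be the internal ground-state energy, which does not depend on $\eta$, and put $H_2=H_1-E_{\rm int}\ge H_f$. At fixed $N$, the total Boltzmann weight of the excited internal levels tends to zero as $\zeta,\eta\to0$. The sum (26) is bounded above and below uniformly in the offsets. For small enough $\zeta$ and $\eta$, the free energies of $tH_2$ and $tH_{\rm mod}$ therefore differ by less than $1/N$ for $\frac12\le t\le2$. We then decrease $\eta$ further, so that (29) becomes
$$(1-\tau)H_2-\tau\le\tilde H-E_{\rm int}\le(1+\tau)H_2+\tau,\qquad\tau=CN^{-2}.\tag{30}$$

Finally, the free energy of $tH_{\rm mod}$ is concave and nondecreasing in $t$. At $t=\frac14$ it is at least $-C$, because the $\kappa_k$ are bounded below. At $t=\frac12$ it is at most $CN$, as the photon vacuum shows. Its slope for $t\ge\frac12$ is therefore at most $CN$. The factors $1\pm\tau$ in (30) change it by $O(1/N)$, and (27) follows from the min-max principle.

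### C. A ring of arbitrary shape

We keep $m$ and $\epsilon$ fixed and let $N\to\infty$. Then $\kappa_k\to\infty$, and $Q$ increases to
$$Q_\infty(t)=\min\{M[\mathbf a]:\ \phi_k[\mathbf a]=-t_k\text{ for all }k\},$$
which is infinite if the constraints cannot be met. The sum in (26) converges by dominated convergence. We need loops for which the terms with equal $\nu_k$ reproduce $\vartheta_x$, while all other terms are negligible.

The minimizer $\mathbf a_*$ in (11) is orthogonal to every field annihilated by all the $\phi_\Gamma$. The functional $\mathbf a\mapsto-(\mathbf a_*,\mathbf a)/\mathcal E_\Omega$ therefore lies in their closed span. Its squared norm is $1/\mathcal E_\Omega$ and, like each $\phi_\Gamma$, it takes the value $-1$ on $\mathbf a_*$. Given $\delta>0$, there are thus finitely many loops $\Gamma'_p$ and coefficients $c_p$ with
$$\sum_pc_p=1,\qquad\Big\|\sum_pc_p\phi_{\Gamma'_p}\Big\|^2<\frac{1+\delta}{\mathcal E_\Omega}.\tag{31}$$

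Because $\Omega$ is a solid torus, these loops belong to one smooth one-parameter family of loops. Sample the family at $K$ parameter values with spacings $O(1/K)$, including the $\Gamma'_p$. Perturb the sampled loops by $O(1/K)$ in the $C^1$ norm so that they are regular, simple, and disjoint, which is possible in three dimensions. By (4), the inequality (31) still holds for large $K$, and
$$\|\phi_1\|\le C,\qquad\|\phi_{k+1}-\phi_k\|\le C/K.\tag{32}$$

Suppose first that all $t_k$ equal $t$. The trial field $t\mathbf a_*$ bounds $Q_\infty$ from above, and (31) bounds it from below:
$$\frac{\mathcal E_\Omega t^2}{1+\delta}\le Q_\infty(t,\dots,t)\le\mathcal E_\Omega t^2.$$
Suppose instead that $\Delta\equiv\max_k|\nu_{k+1}-\nu_k|\ge1$. Then (32) gives
$$Q_\infty\ge\frac{K^2\Delta^2+(\nu_1+\phi)^2}{C}.$$
For given $\nu_1$ and $\Delta$ there are at most $(2\Delta+1)^K$ such terms. Their total contribution to the sum in (26) is at most
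$$C\sum_{\Delta\ge1}(2\Delta+1)^Ke^{-\beta K^2\Delta^2/C},$$
which vanishes as $K\to\infty$. At $T=0$, none of these terms gives the ground state when $K$ is large.

We let $N\to\infty$, then $K\to\infty$, and then $\delta\to0$. By (27), this produces Hamiltonians (5) whose free energies converge pointwise, up to constants, to $-k_BT\ln\vartheta_x(\phi)$. At $T=0$ the limit is $\mathcal E_\Omega\,{\rm dist}(\phi,\mathbb Z)^2$. In both cases the supremum of the difference quotients is $\mathcal E_\Omega f(\beta\mathcal E_\Omega)$. The currents therefore come arbitrarily close to (21). This proves (3) for every $\Omega$ and every $T\ge0$, at any fixed charge, mass, and cutoff.

### D. A prescribed density

Now let $\Omega$ be axially symmetric, and prescribe a bounded, nonzero, axially symmetric profile $n/m$. This is the combination that enters (9). It defines a measure $\gamma$ on the cross section,
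$$d\gamma=\frac{\pi\hbar^2n}{mr}\,dr\,dz .$$
We take the $\Gamma_k$ to be coaxial circles through points $(r_k,z_k)$. We let $m$ grow in proportion to $N$, which by scaling is equivalent to enlarging all lengths at fixed mass. The $\kappa_k$ can then be given any positive limits. We choose them so that $\sum_k\kappa_k\delta_{(r_k,z_k)}\to\gamma$ weakly as $K\to\infty$. The profiles $n/m$ of the systems in Sec. V B then converge weakly to the prescribed one.

Let $u_{\mathbf a}(r,z)$ be the circulation of $\mathbf a$ around the circle through $(r,z)$, in units of $\Phi_0$. Minimizing (25) over the $\nu_k$ and letting $K\to\infty$, we find the ground-state energy, up to a constant:
$$E(\phi)=\min_{\mathbf a}\Big\{M[\mathbf a]+\int d\gamma\;{\rm dist}(\phi+u_{\bar{\mathbf a}},\mathbb Z)^2\Big\}.\tag{33}$$
The limit is justified because the minimizers have bounded $M$, so that by (4) the integrands are uniformly Lipschitz.

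Now let $\epsilon\to0$. Transverse fields with bounded $M$ are bounded in the Sobolev space $H^1$ near $\Omega$, and hence $\|\bar{\mathbf a}-\mathbf a\|_{L^2(\Omega)}\le C\epsilon M^{1/2}$. In the limit we may replace $\bar{\mathbf a}$ by $\mathbf a$ in both (9) and (33).

Averaging $\mathbf a$ over rotations and keeping only its azimuthal part leaves $u=u_{\mathbf a}$ unchanged and does not increase $M$. We may therefore use (13). Applying the Schwarz inequality on each circle then reduces (9) to
$$\frac{\Phi_0^2}{2\mathcal L[n]}=\min_u\Big\{M+\int d\gamma\,(1+u)^2\Big\}.$$

For $0\le\phi\le\frac12$, replace $u$ in (33) by $\tilde u={\rm dist}(\phi+u,\mathbb Z)-\phi$. Since $|\tilde u|\le|u|$ and $|\nabla\tilde u|\le|\nabla u|$, the new field is admissible and has no more magnetic energy. The original integrand equals $(\phi+\tilde u)^2$. Conversely, ${\rm dist}(\phi+u,\mathbb Z)\le|\phi+u|$ for every $u$. It follows that
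$$E(\phi)=\min_u\Big\{M+\int d\gamma\,(\phi+u)^2\Big\}=\frac{\Phi_0^2\,\phi^2}{2\mathcal L[n]}.\tag{34}$$
As $\phi\to\frac12$, the slope corresponds to a current of magnitude $c\Phi_0/2\mathcal L[n]$. Thus, in the limit of point charges, ground states approach (10) for every bounded, axially symmetric profile.

## VI. DISCUSSION

Consider a copper ring with inner radius 1 cm, outer radius 2 cm, and height 1 cm. With $n=8.5\times10^{22}\ {\rm cm^{-3}}$, the bound (1) allows about 5 kA, and (2) is far outside its range of validity. Equation (14) gives $\mathcal L_\Omega\ge10$ cm and $|I|\lesssim0.2\ \mu$A, which is smaller by ten orders of magnitude. The corresponding energy $\mathcal E_\Omega/k_B$ is at most about 60 K. At room temperature (21) lowers the bound by a further factor of more than $10^{19}$.

Inductance also affects the bound for small rings. For a ring of radius $R$ made of wire of radius $r_w\ll R$, one has $\mathcal L_\Omega\approx4\pi R[\ln(8R/r_w)-2]$, and so
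$$\Lambda_\Omega\approx\frac{r_w^2}{2\lambda_L^2}\Big[\ln\frac{8R}{r_w}-2\Big],\qquad\lambda_L^2=\frac{mc^2}{4\pi ne^2}.$$
The gold ring considered in Ref. [5] has a circumference of 12 μm and $R/r_w\approx30$. With $\lambda_L\approx22$ nm we find $\Lambda_\Omega\approx15$. The much smaller value quoted there was obtained with the one-channel expression for $I_0$. The measured currents [3] lie far below (12), as one expects for a disordered metal with many channels.

We have omitted the $\Pi^4$ term of Ref. [5], which was found there to be negligible and which makes the Hamiltonian unbounded below. The bound (21) does not depend on the form of the kinetic energy, however. Equation (16) uses only gauge covariance and the confinement of the charges to $\Omega$. With the current defined by (15), the argument applies to any gauge-covariant electronic Hamiltonian that is bounded below and gives a finite partition function.

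The systems of Sec. V use specially chosen confinement and interactions. They show that no smaller general bound exists, but they do not estimate the current in a particular material. We have not determined whether (10) is optimal for densities without axial symmetry. Finally, all of our results concern equilibrium. The metastable currents of a superconducting ring with many trapped flux quanta exceed them, and the transformation (7) lowers the energy of such a state by removing flux from the hole.
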